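\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\numberwithin{equation}{section}

\begin{document}

\title[Systems of sets of lengths of noncommutative orders]{Systems of sets of lengths: \\ a structure theorem for noncommutative orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a $\Z$-order in a semisimple $\Q$-algebra whose stably free modules are free (this is automatic unless the algebra has a totally definite quaternion component). We show that the sets of lengths of $\Lambda$ are the fibres of a single semilinear set. Hence each of them consists of boundedly many arithmetical multiprogressions, the elasticity is rational or infinite, and the Structure Theorem for Unions holds. In the noncommutative setting, a description of sets of lengths was available so far for hereditary orders. We also show that the classical Structure Theorem for Sets of Lengths, which asks for one almost arithmetical multiprogression, fails in this generality. The main tool is an analog of Parikh's theorem for $p$-adic linear groups.
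\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $\Lambda$ be a $\Z$-order in a finite-dimensional semisimple $\Q$-algebra, such as an order in a number field or the integral group ring of a finite group. A non-zero-divisor $a \in \Lambda$ which is not a unit is a product of irreducible elements, but in general the number of factors is not determined by $a$. The numbers that occur form the set of lengths $\mathsf L(a)$, and these finite sets form the system $\mathcal L(\Lambda)$. For orders in number fields, the Structure Theorem for Sets of Lengths states that all members of $\mathcal L(\Lambda)$ are almost arithmetical multiprogressions, with parameters bounded in terms of $\Lambda$ (\cite[Chapter 4]{GHK}).

The corresponding problem for noncommutative orders has been solved in the hereditary case. An order is called Hermite if its stably free modules are free. Hereditary Hermite orders are transfer Krull monoids of finite type, and so they inherit the Structure Theorem from the commutative theory (\cite{Es91, Sm13, Sm19}). Smertnig \cite{Sm13} showed that the Hermite condition cannot be dropped here, even for maximal orders. Beyond hereditary orders much less is known. Baeth and Smertnig \cite{BS18} proved that quaternion orders over discrete valuation rings have a finite set of distances. Barendrecht \cite{Ba21} gave a transfer result for Hermite orders in central simple algebras and characterized finite elasticity for quaternion orders and under a tiledness assumption. To our knowledge, the structure of sets of lengths in general orders, including noncommutative integral group rings, has remained open.

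We settle this problem for all Hermite orders. In Section \ref{4} we prove that $\mathcal L(\Lambda)$ is the family of fibres of a semilinear set (Theorem \ref{4.1}). It follows that every set of lengths is a union of boundedly many arithmetical multiprogressions with a common difference, that the elasticity is rational or infinite, and that the unions of sets of lengths are, from some point on, arithmetical progressions up to bounded initial and final parts. In Section \ref{5} we show that several multiprogressions are really needed, so that the Structure Theorem is false in its classical form (Theorem \ref{5.1}).

One step of our proof parallels the method by which Geroldinger, Schmid, and Zhong \cite[Theorems 5.5 and 5.6]{GSZ} distinguish weakly Krull monoids from transfer Krull monoids. In a strongly primary monoid, a long product of nonunits is divisible by a high power of one fixed element. So every element is such a power times a short remainder, and this normal form constrains the whole system of sets of lengths. Noncommutative local orders are far from being strongly primary. Nevertheless, a zero-sum argument shows that every long product of bounded factors can be rewritten so as to contain a high power of one of \emph{finitely many} fixed elements (Lemma \ref{3.5}). A polynomial identity, which comes from Bernstein's theorem on Hecke algebras, then collects these powers in boundedly many places. The resulting normal form is modeled on Shirshov's height theorem \cite{Sh57}. In Section \ref{3} we use it to prove a $p$-adic analog of Parikh's theorem \cite{Pa66}.

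\section{Background on sets of lengths and on orders} \label{2}

We write $\N$ for the positive integers, $\N_0 = \N \cup \{0\}$, and $[a,b]$ for the set of integers $x$ with $a \le x \le b$. For a finite set $L \subset \Z$, let $\Delta(L)$ be the set of differences of consecutive elements. Let $d \in \N$ and $M \in \N_0$. A finite nonempty set $L$ is an {\it almost arithmetical multiprogression} (AAMP) with difference $d$ and bound $M$ if there are $y \le y'$ in $L$ and a set $P = P + d\Z$ such that
\[
P \cap [y,y'] \subset L \subset P \cap [y-M, y'+M] \,.
\]
In this case no element of $\Delta(L)$ exceeds $\max\{d,M\}$. An {\it arithmetical multiprogression} is an AAMP with bound $0$.

\medskip
\noindent
{\bf Sets of lengths.}
All monoids in this paper are submonoids of groups. Let $H$ be a monoid with unit group $H^\times$. An {\it atom} is a nonunit which is not a product of two nonunits. For a nonunit $a$, let $\mathsf L(a)$ be the set of all $k \in \N$ such that $a$ is a product of $k$ atoms, and for a unit $a$ let $\mathsf L(a) = \{0\}$. Equivalently, $\mathsf L(a)$ is the set of lengths of the unrefinable finite chains of principal right ideals from $aH$ to $H$. In the monoids considered below, these sets are finite and nonempty. We put $\mathcal L(H) = \{\mathsf L(a) \mid a \in H\}$ and, for $k \in \N$,
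\[
\Delta(H) = \bigcup_{L \in \mathcal L(H)} \Delta(L) \,, \qquad
\mathcal U_k(H) = \bigcup_{k \in L \in \mathcal L(H)} L \,.
\]
The {\it elasticity} is $\rho(H) = \sup\{l/k \mid k \in \N,\ l \in \mathcal U_k(H)\}$. The {\it Structure Theorem for Sets of Lengths} is said to hold for $H$ if all $L \in \mathcal L(H)$ are AAMPs whose differences and bounds are bounded independently of $L$.

Let $\theta \colon H \to H'$ be a surjective homomorphism with $\theta^{-1}(H'^\times) = H^\times$. We call it a {\it transfer homomorphism} if every equation $\theta(a) = b'c'$ lifts to an equation $a = bc$ with $\theta(b) = b'$ and $\theta(c) = c'$. Then $a$ is an atom if and only if $\theta(a)$ is one, and hence $\mathcal L(H) = \mathcal L(H')$.

\medskip
\noindent
{\bf Semilinear sets.}
A set $v_0 + \N_0 v_1 + \ldots + \N_0 v_k \subset \Z^r$ is called {\it linear}, with base point $v_0$ and periods $v_1, \ldots, v_k$. Finite unions of linear sets are {\it semilinear}. A family $\mathcal L$ of nonempty subsets of $\N_0$ is called {\it semilinear} if there is a semilinear set $\mathcal S \subset \Z^r \times \N_0$ such that $\mathcal L$ consists precisely of the nonempty fibres $\{m \mid (\lambda,m) \in \mathcal S\}$, where $\lambda \in \Z^r$.

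A subset of a finite-dimensional $\Q_p$-vector space is {\it definable} if, in coordinates, it is given by a first order formula with parameters over the field $\Q_p$. Recall that $\Z_p$ is definable.

\begin{proposition} \label{2.1}~
\begin{enumerate}
\item The semilinear sets are the Boolean combinations of solution sets of linear inequalities and linear congruences with integer coefficients. They are closed under Cartesian products and projections.

\item The image of a definable subset of $(\Q_p^\times)^r$ under the coordinatewise valuation is semilinear.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement 1 combines Presburger's quantifier elimination with \cite{GS66}. Statement 2 rests on Macintyre's quantifier elimination \cite{Ma76}; see \cite{De85} or \cite{Cl03}.
\end{proof}

\noindent
{\bf Orders.}
Algebras are nonzero and finite-dimensional. If $\Lambda$ is an order in a semisimple algebra $A$, then $\Lambda^\bullet = \Lambda \cap A^\times$ is its monoid of non-zero-divisors, and we write $\mathcal L(\Lambda) = \mathcal L(\Lambda^\bullet)$, and so on. Let $\Lambda$ be a $\Z$-order, with completions $\Lambda_p \subset A_p$. We put $\widehat\Lambda = \prod_p \Lambda_p$ and denote by $\widehat A^\times$ the restricted product of the groups $A_p^\times$ with respect to the $\Lambda_p^\times$. The order $\Lambda$ is {\it Hermite} if every finitely generated stably free right $\Lambda$-module is free.

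\begin{proposition} \label{2.2}
Let $\Lambda$ be a $\Z$-order in a semisimple $\Q$-algebra $A$.
\begin{enumerate}
\item For almost all $p$, the ring $\Lambda_p$ is a product of full matrix rings over commutative discrete valuation rings.

\item There is a homomorphism $\kappa \colon \widehat A^\times \to C$ to a finite abelian group whose kernel consists of those $x$ for which the right $\Lambda$-module $A \cap x\widehat\Lambda$ is stably free. If $\Lambda$ is Hermite, then $\ker \kappa = A^\times \widehat\Lambda^\times$.

\item If no simple component of $A$ is a totally definite quaternion algebra, then $\Lambda$ is Hermite.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1 see \cite{Re75}, and for 3 see \cite{Ja68}. The group $C$ in 2 is the locally free class group (\cite{Fr75}; see also \cite[Sections 1 and 3]{SV19}). Note that $A \cap x\widehat\Lambda$ is free if and only if $x \in A^\times\widehat\Lambda^\times$.
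\end{proof}

Statement 3 applies to the integral group ring of every finite group without a binary polyhedral quotient, for instance to symmetric groups, simple groups, and groups of odd order. For the remaining groups see \cite{Ni24}.

\section{Rational subsets of $p$-adic linear groups} \label{3}

In this section $\Pi$ is a finite nonempty set of primes, $A_p$ is a semisimple $\Q_p$-algebra for each $p \in \Pi$, and
\[
G = \prod_{p \in \Pi} A_p^\times = \prod_{j=1}^s \GL_{n_j}(D_j) \,.
\]
Here $D_j$ is a division algebra over $\Q_{p_j}$, with maximal order $\mathcal O_j$. The compact open subgroups $K_c = \prod_j \big(1 + p_j^c M_{n_j}(\mathcal O_j)\big)$, where $c \in \N$, form a basis of neighborhoods of $1$. A set $X \subset G$ is {\it $K$-invariant}, for a subgroup $K$, if $KXK = X$. Every compact open set is $K_c$-invariant for large $c$.

Let $T \subset G$ be the group of elements whose $j$th component is a diagonal matrix with entries in $p_j^{\Z}$, for all $j$. Taking exponents, we identify $T$ with $\Z^r$, where $r = n_1 + \ldots + n_s$. Let $T^+ \subset T$ be the submonoid on which the exponents are nondecreasing along each diagonal. Let $U$ be the group of elements all of whose components are upper unitriangular, and put $B = TU$.

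\begin{definition} \label{3.1}
A subset $X \subset G$ is called
\begin{enumerate}
\item {\it rational} if $X$ is the union of the product sets $X_1 \cdots X_m$, where $(X_1, \ldots, X_m)$ runs through a regular language of nonempty words over a finite alphabet of compact open subsets of $G$.

\item {\it semilinear} if $X$ is $K$-invariant for some compact open subgroup $K$, and if for all $g, g' \in G$ the set $\{t \in T \mid gtg' \in X\} \subset \Z^r$ is semilinear.
\end{enumerate}
\end{definition}

Rational sets are closed under finite unions, under products, and under the operation $X \mapsto \bigcup_{m \ge 1} X^m$. Semilinear sets are closed under Boolean operations. To study atoms and their products we need all these operations at once, and this is what the main result of the section provides.

\begin{theorem} \label{3.2}
A subset of $G$ is rational if and only if it is semilinear.
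\end{theorem}

The proof is given at the end of the section. We begin with the facts on $G$ that will be used.

\begin{proposition} \label{3.3}
Let $K \subset G$ be a compact open subgroup and $c \in \N$.
\begin{enumerate}
\item There is a finite set $F \subset G$ such that $G = BFK = KFT^+FK$.

\item If $t, t' \in T^+$, then $tK_ct' \subset K_c tt' K_c$.

\item If $K$ is conjugate to $K_c$, then the convolution algebra $\mathcal H(G,K)$ of compactly supported complex functions on $K \backslash G / K$ is a finitely generated module over its center.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Since $D_j^\times / p_j^\Z$ is compact, the Iwasawa and the Cartan decomposition (\cite{Ca79}) give a compact set $Z$ with $G = BZ = ZT^+Z$. Choose $F$ with $Z \subset FK \cap KF$.

2. Gaussian elimination writes $k \in K_c$ as $k = k'k''$ with $k' \in K_c$ lower triangular and $k'' \in K_c$ upper triangular. Then $tk't^{-1}$ and $t'^{-1}k''t'$ lie in $K_c$.

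3. For a reductive group over one $p$-adic field this is a theorem of Bernstein \cite{Be84}, and $\mathcal H(G,K)$ is a tensor product of $s$ such algebras.
\end{proof}

\begin{lemma} \label{3.4}
Let $Y \subset G^k$ be a finite union of sets $\prod_{p \in \Pi} Y_p$, where each $Y_p \subset (A_p^\times)^k$ is definable. If $Y K_c^k = Y$ for some $c \in \N$, where $K_c^k = K_c \times \ldots \times K_c$, then $Y \cap T^k$ is semilinear.
\end{lemma}

\begin{proof}
The group $P_p = p^\Z(1 + p^c\Z_p)$ has finite index $n$ in $\Q_p^\times$. Thus it is a finite union of cosets of the group of $n$th powers, and hence definable. Let $\widetilde T \subset G$ consist of the elements whose $j$th component is diagonal with entries in $P_{p_j}$, for all $j$. By the invariance of $Y$, the set $Y \cap T^k$ is the image of $Y \cap \widetilde T^k$ under the entrywise valuation. Now apply Proposition \ref{2.1}.2 for each $p$.
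\end{proof}

\noindent
{\bf Paths.}
Fix a finite directed graph whose edges are labeled with compact open subsets of $G$, and a compact open subgroup $K$ such that all labels are $K$-invariant. For vertices $q, q'$ and $m \in \N$, let $V_m(q,q')$ be the union of the sets $X_1 \cdots X_m$, taken over the label sequences of all walks of length $m$ from $q$ to $q'$. We put $V_0(q,q) = K$, and $V_0(q,q') = \emptyset$ for $q \ne q'$. All these sets are compact, open, and $K$-invariant.

A {\it path} from $q$ to $q'$ is a quadruple $y = (q,x,m,q')$ with $x \in V_m(q,q')$. It has {\it value} $\overline y = x$ and {\it length} $|y| = m$. Note that a path does not remember the walk from which it came. Paths are multiplied by the rule
\[
(q,x,m,q')(q',x',m',q'') = (q,xx',m+m',q'') \,,
\]
and elements of $K$ are regarded as paths of length $0$ at any vertex. We say that $z$ {\it divides} $y$ if $y = y'zy''$ for some paths $y', y''$. A {\it loop} at $q$ is a path from $q$ to $q$. It is {\it split} if its length is positive and its value is conjugate to an element of $T^+$.

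The following lemma is our substitute for strong primariness.

\begin{lemma} \label{3.5}
Let a number $n(w) \in \N$ be given for each split loop $w$. Then there are $m_0 \in \N$ and a finite set $W$ of split loops such that every path of length at least $m_0$ is divisible by $w^{n(w)}$ for some $w \in W$.
\end{lemma}

\begin{proof}
Call a path {\it free} if it is not divisible by $w^{n(w)}$ for any split loop $w$. Divisors of free paths are free. Up to multiplication by elements of $K$ there are only finitely many paths of a given length. So it suffices to find an $m_0$ such that no path of length $m_0$ is free. Assume to the contrary that there are free paths of every length.

\smallskip
\noindent
{\bf Step 1.} Reduction to triangular matrices.

Let $F$ be as in Proposition \ref{3.3}.1. For $f \in F$, the set $fV_1(q,q')$ is a finite union of cosets $xK$, and each of them meets $BF$. Hence there is a finite set $\Sigma$ of triples $(f,y,f')$, satisfying $f,f' \in F$, $|y| = 1$, and $f\overline y f'^{-1} \in B$, with the following property: for every $f \in F$ and every path $y$ of length $1$ there are $k \in K$ and $f' \in F$ with $(f,yk,f') \in \Sigma$.

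Call a word over $\Sigma$ {\it admissible} if it has the form
\[
(f_0,y_1,f_1)(f_1,y_2,f_2) \ldots (f_{m-1},y_m,f_m)
\]
and the product $y_1 \cdots y_m$ is defined and free. Every factor (that is, every contiguous subword) of an admissible word is admissible. Let $y_1 \cdots y_m$ be a free path, with all $|y_i| = 1$. Starting with $k_0 = 1$ and any $f_0 \in F$, we can choose successively $k_i \in K$ and $f_i \in F$ with $(f_{i-1}, k_{i-1}^{-1}y_ik_i, f_i) \in \Sigma$. Thus there are admissible words of every length. The infinite words all of whose finite factors are admissible therefore form a nonempty compact shift-invariant set. By Birkhoff's recurrence theorem it contains a word $\xi$ in which every prefix occurs infinitely often.

Let the first letter of $\xi$ have first entry $f$, and let its path start at $q$. Put $B' = f^{-1}Bf$, and let $S$ be the monoid of loops at $q$ with value in $B'$. Let $\mathcal Y \subset S$ be the set of products of those nonempty prefixes of $\xi$ which end with the entry $f$ and at the vertex $q$. Since $\xi$ is recurrent, $\mathcal Y$ is a nonempty set of free loops of positive length, and for all $y \in \mathcal Y$ and $n \in \N$ there are $z_1, \ldots, z_n \in S$ with
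\begin{equation} \label{recurrence}
yz_1yz_2 \cdots yz_n \in \mathcal Y \,.
\end{equation}

\smallskip
\noindent
{\bf Step 2.} Removing unipotent errors.

List the $\ell$ matrix positions above the diagonals of the $s$ components in order of nonincreasing distance from the diagonal. For $\nu \in [0,\ell]$, let $U_\nu$ consist of all $f^{-1}uf$, where $u \in U$ vanishes at all listed positions after the $\nu$th. The $U_\nu$ are normal subgroups of $B'$, the group $U_0$ is trivial, and $B'/U_\ell$ is abelian. If the $\nu$th position belongs to the $j$th component, then the entry of $u$ at this position defines an epimorphism $\varphi \colon U_\nu \to (D_j,+)$ with kernel $U_{\nu-1}$. Conjugation by an element of $B'$ multiplies $\varphi$ by a power of $p = p_j$. We prove the following assertion by induction on $\nu$.

\begin{enumerate}
\item[{\bf A.}\,] If $y \in \mathcal Y$, $y' \in S$, $|y'| = |y|$, and $\overline{y'} \in U_\nu \overline y$, then $y'$ is free.
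\end{enumerate}

\noindent
{\it Proof of} {\bf A}. If $\nu = 0$, then $y' = y$. Let $\nu \ge 1$ and $\overline{y'} = h \overline y$ with $h \in U_\nu$. The group $\varphi(K \cap U_\nu)$ is open, so it contains $p^c \varphi(h)$ for some $c \in \N$. Put $n = p^c$, and let $Y \in \mathcal Y$ be as in \eqref{recurrence}. For $i \in [1,n]$ let $b_i \in B'$ be the value of $yz_1 \cdots yz_{i-1}$, and let conjugation by $b_i$ multiply $\varphi$ by $p^{e_i}$. Choose $i_0$ such that $e = e_{i_0}$ is minimal.

A sequence of $n$ elements of $\Z/n\Z$ has a nonempty zero-sum subsequence. So there is a nonempty set $J \subset [1,n]$ such that $p^c$ divides $\sum_{i \in J} p^{e_i - e}$. Hence there is a $k \in K \cap U_\nu$ with
\begin{equation} \label{zerosum}
p^e \varphi(k) + \sum_{i \in J} p^{e_i} \varphi(h) = 0 \,.
\end{equation}
In the product \eqref{recurrence}, insert $k$ in front of the $i_0$th copy of $y$, and replace the $i$th copy of $y$ by $y'$ for each $i \in J$. We obtain a loop $Y' \in S$ with $|Y'| = |Y|$. The element $\overline{Y'}\,\overline Y^{\,-1}$ is a product of $b_{i_0}kb_{i_0}^{-1}$ and the elements $b_ihb_i^{-1}$ with $i \in J$. By \eqref{zerosum} it lies in $U_{\nu-1}$. Thus $Y'$ is free by the induction hypothesis, and so is its divisor $y'$. This proves {\bf A}.

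\smallskip
\noindent
{\bf Step 3.} The contradiction.

Let $y \in \mathcal Y$ and $n \in \N$. The loop in \eqref{recurrence} and the loop $y^nz_1 \cdots z_n$ have the same length, and their values agree modulo $U_\ell$. By {\bf A}, all powers $y^n$ are free.

The $j$th component of $\overline y \in B'$ is annihilated by a polynomial whose roots are powers of $p_j$. The decomposition into generalized eigenspaces gives $\overline y = xu = ux$, where $x$ is conjugate to an element of $T^+$ and $u$ is unipotent. By the binomial theorem $u^{m!} \to 1$ as $m \to \infty$, so $u^a \in K$ for some $a \in \N$. Then $w = y^au^{-a}$ is a split loop with value $x^a$, and $w^n = y^{an}u^{-an}$ is free for all $n$. For $n = n(w)$ this is absurd.
\end{proof}

The next lemma moves copies of a split loop from one place in a product to another, whatever stands in between.

\begin{lemma} \label{3.6}
For every split loop $w$ there is a $d = d(w) \in \N$ with the following property. If
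\[
y = z_0w^{a_0}z_1w^{a_1} \cdots z_dw^{a_d}z_{d+1}
\]
with paths $z_i$ and integers $a_i \ge d$, then $y = z_0'w^{a_0'}z_1'w^{a_1'} \cdots z_d'w^{a_d'}z_{d+1}'$ with $z_i' \in Kz_iK$, $a_i' \in \N_0$, and $\sum_i a_i'^2 > \sum_i a_i^2$.
\end{lemma}

\begin{proof}
Let $x = \overline w = gtg^{-1}$ with $t \in T^+$, and choose $c$ such that $K' = gK_cg^{-1} \subset K$. Proposition \ref{3.3}.2 gives
\begin{equation} \label{tidy}
x^aK'x^b \subset K'x^{a+b}K' \qquad \text{for all } a,b \in \N_0 \,.
\end{equation}
Let $\mathcal H(G,K')$ be generated by $d$ elements as a module over its center. A map in $d+1$ variables which is alternating and multilinear over the center must vanish. So we have the Capelli identity
\begin{equation} \label{capelli}
\sum_\sigma \sgn(\sigma)\, F_0 * E_{\sigma(0)} * F_1 * E_{\sigma(1)} * \cdots * F_d * E_{\sigma(d)} * F_{d+1} = 0
\end{equation}
for all $E_i, F_i \in \mathcal H(G,K')$, where $\sigma$ runs through the permutations of $[0,d]$.

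Choose an arrangement $c_0, \ldots, c_d$ of $0, \ldots, d$ such that $c_i < c_j$ implies $a_i \ge a_j$, and put $b_i = a_i - c_i \ge 0$. Then $c_i < c_j$ implies $b_i > b_j$. For $i \in [0,d]$ let $E_i$ and $F_i$ be the characteristic functions of $K'x^{c_i}K'$ and $K'\overline{z_i}x^{b_i}K'$, and let $F_{d+1}$ be that of $K'\overline{z_{d+1}}K'$. The support of a convolution of such functions is the product of their supports. Therefore the term of \eqref{capelli} with $\sigma = \mathrm{id}$ is nonzero at $\overline y$, and so is the term of some $\sigma \ne \mathrm{id}$. With $a_i' = b_i + c_{\sigma(i)}$, it follows from \eqref{tidy} that
\[
\overline y \in K'\overline{z_0}K'x^{a_0'}K'\overline{z_1}K'x^{a_1'} \cdots K' x^{a_d'}K'\overline{z_{d+1}}K' \,.
\]
Since $\sum_i a_i' = \sum_i a_i$, the lengths agree as well, and we get the required equation of paths. Finally,
$\sum_i a_i'^2 - \sum_i a_i^2 = 2\sum_i b_i(c_{\sigma(i)} - c_i) > 0$
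by the strict rearrangement inequality.
\end{proof}

\begin{proposition} \label{3.7}
There are $h, m_0 \in \N$ and a finite set $W$ of split loops such that every path has the form
\begin{equation} \label{normalform}
z_0w_1^{a_1}z_1 \cdots w_k^{a_k}z_k \qquad (w_i \in W,\ a_i \in \N_0)
\end{equation}
with $k \le h$ and $|z_i| < m_0$ for all $i$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{3.5} with $n(w) = d(w)$, and put $h = \sum_{w \in W} d(w)$. Let $y$ be a path. Consider all representations \eqref{normalform} of $y$, with paths $z_i$ of arbitrary length, in which each $w \in W$ occurs at most $d(w)$ times among $w_1, \ldots, w_k$. One of them is $y = z_0$. The {\it weight} $\sum_i a_i^2$ is at most $|y|^2$, so we may choose a representation of maximal weight.

Assume that $|z_i| \ge m_0$ for some $i$. Then $z_i = z'w^dz''$ with $w \in W$ and $d = d(w)$, and this substitution raises the weight by $d^2$. By maximality, $w$ now occurs $d+1$ times. As long as its $d+1$ exponents are all at least $d$, we apply Lemma \ref{3.6}. The other powers are not affected, because the new factors from $K$ can be absorbed into the adjacent paths $z_j$. Each application raises the weight, so eventually one exponent of $w$ is smaller than $d$. Merging this power with the two adjacent paths lowers the weight by less than $d^2$, and afterwards $w$ occurs only $d$ times. This contradicts maximality.
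\end{proof}

\begin{proof}[Proof of Theorem \ref{3.2}]
Let $X$ be rational. Its language consists of the label sequences of the walks from $q_0$ to $q_1$ in a finite graph, where $q_0 \ne q_1$. Thus $X$ is the set of values of paths from $q_0$ to $q_1$, and it is $K$-invariant. By Proposition \ref{3.7}, it is a finite union of sets
\[
\bigcup_{a_1, \ldots, a_k \in \N_0} Z_0 \overline{w_1}^{\,a_1} Z_1 \cdots \overline{w_k}^{\,a_k} Z_k \,,
\]
where the $w_i$ are split loops and each $Z_i$ is one of the sets $V_m(q,q')$. Let $g,g' \in G$. We absorb $g$, $g'$, and the conjugating elements into the $Z_i$. It then remains to show that, for compact open sets $Z_i$ and $t_i \in T$, the set of all $t \in T$ which lie in $Z_0t_1^{a_1}Z_1 \cdots t_k^{a_k}Z_k$ for some $a_i \in \N_0$ is semilinear. For large $c$, each $Z_i$ is $K_c$-invariant and a finite union of cosets of $K_c$. Hence
\[
Y = \{(x,x_1,\ldots,x_k) \in G^{k+1} \mid x \in Z_0x_1Z_1 \cdots x_kZ_k\}
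\]
satisfies the assumptions of Lemma \ref{3.4}, and $Y \cap T^{k+1}$ is semilinear. Our set arises from it by imposing the conditions $x_i \in t_i^{\N_0}$ and projecting. So it is semilinear by Proposition \ref{2.1}.1.

Conversely, let $X$ be semilinear and $K$-invariant. By Proposition \ref{3.3}.1, $X$ is a finite union of sets $KgPg'K$, where $g,g' \in G$ and $P = t_0t_1^{\N_0} \cdots t_k^{\N_0}$ is a linear subset of $T^+$. As $T^+$ is defined by homogeneous linear inequalities, all $t_i$ lie in $T^+$. Choose $c$ such that $K$ contains $gK_cg^{-1}$ and $g'^{-1}K_cg'$. By Proposition \ref{3.3}.2,
\[
(Kgt_0K_c)(t_{i_1}K_c) \cdots (t_{i_m}K_c)(g'K) = Kg\,t_0t_{i_1} \cdots t_{i_m}\,g'K
\]
for all $m \in \N_0$ and $i_1, \ldots, i_m \in [1,k]$. Thus $KgPg'K$ is rational, and so is $X$.
\end{proof}

\section{Sets of lengths of Hermite orders} \label{4}

We now state our main result. Statement 4 is the Structure Theorem for Unions, which is usually derived under the assumption that the set of distances is finite (see \cite{Ge16}). We will see in Section \ref{5} that this assumption need not hold here.

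\begin{theorem} \label{4.1}
Let $\Lambda$ be a Hermite $\Z$-order in a semisimple $\Q$-algebra, or any $\Z_p$-order in a semisimple $\Q_p$-algebra.
\begin{enumerate}
\item The system $\mathcal L(\Lambda)$ is semilinear.

\item There are $d, M \in \N$ such that every $L \in \mathcal L(\Lambda)$ is a union of at most $M$ arithmetical multiprogressions with difference $d$, which lie in pairwise disjoint intervals.

\item The elasticity $\rho = \rho(\Lambda)$ is rational or infinite.

\item Suppose that $\Delta(\Lambda) \ne \emptyset$, and let $\delta = \gcd \Delta(\Lambda)$. There is an $M' \in \N$ such that, for all $k \ge M'$,
\[
(k + \delta\Z) \cap [k/\rho + M', k\rho - M'] \ \subset \ \mathcal U_k(\Lambda) \ \subset \ (k + \delta\Z) \cap [k/\rho, k\rho] \,.
\]
In particular, $\rho$ is finite if and only if all $\mathcal U_k(\Lambda)$ are finite.

\item The number of $L \in \mathcal L(\Lambda)$ with $\max L \le N$ is bounded by a polynomial in $N$.
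\end{enumerate}
\end{theorem}

\noindent
{\it Remark.} In a Krull monoid with infinite class group and prime divisors in all classes, all finite nonempty subsets of $\N_{\ge 2}$ occur as sets of lengths (\cite{Ka99}). By Statement 5, this never happens in a Hermite order.

\smallskip
We first treat finitely many primes, coupled by a class group, and then reduce the global case to this one.

\begin{proposition} \label{4.2}
Let $G = \prod_{p \in \Pi} A_p^\times$ be as in Section \ref{3}, let $R_p$ be a $\Z_p$-order in $A_p$, and put $R = \prod_{p \in \Pi} R_p$. Let $\kappa$ be a homomorphism from $G$ to a finite abelian group which is trivial on $R^\times$, and let $H = R \cap \ker\kappa$. Then $\mathcal L(H)$ is semilinear.
\end{proposition}

\begin{proof}
The group $K = R^\times = H^\times$ is compact and open, and $H$ is $K$-invariant. Let $g,g' \in G$. The set of all $t \in T$ with $gtg' \in R$ is semilinear by Lemma \ref{3.4}. The set of all $t$ with $gtg' \in \ker\kappa$ is empty or a coset of a subgroup of finite index. The set of all $t$ with $gtg' \in K$ is finite. Hence $\mathfrak m = H \setminus K$ is semilinear.

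By Theorem \ref{3.2}, the product set $\mathfrak m \mathfrak m$ is semilinear, and hence so is the set of atoms $\mathcal A = \mathfrak m \setminus \mathfrak m\mathfrak m$. Fix $p \in \Pi$. The group $G \times \Q_p^\times$ is again of the type considered in Section \ref{3}, and $\mathcal A \times p\Z_p^\times$ is a semilinear subset of it. Using Theorem \ref{3.2} once more, we see that
\[
(K \times \Z_p^\times) \ \cup \ \bigcup_{m \ge 1} (\mathcal A \times p\Z_p^\times)^m = \{(a,x) \mid a \in H,\ \mathsf v_p(x) \in \mathsf L(a)\}
\]
is semilinear. Thus, for all $g,g' \in G$, the set
\[
\mathcal S_{g,g'} = \{(t,m) \in T \times \N_0 \mid gtg' \in H,\ m \in \mathsf L(gtg')\}
\]
is semilinear. Sets of lengths do not change under multiplication by units. So by Proposition \ref{3.3}.1, $\mathcal L(H)$ consists of the nonempty fibres of finitely many sets $\mathcal S_{g,g'}$. With one additional coordinate these can be combined into a single semilinear set.
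\end{proof}

The reduction below follows a known pattern. The passage to completions goes back to Estes and Nipp \cite{EN89}, and for orders in central simple algebras a transfer result of this kind is due to Barendrecht \cite{Ba21}.

\begin{lemma} \label{4.3}
Let $\Lambda$ be a Hermite $\Z$-order in a semisimple $\Q$-algebra $A$, let $\kappa \colon \widehat A^\times \to C$ be as in Proposition \ref{2.2}, and put $\widehat H = \widehat\Lambda \cap \ker\kappa$.
\begin{enumerate}
\item $\mathcal L(\Lambda) = \mathcal L(\widehat H)$.
\item $\mathcal L(\widehat H) = \mathcal L(H)$ for a monoid $H$ as in Proposition \ref{4.2}.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\ker\kappa = A^\times\widehat\Lambda^\times$ and $A \cap \widehat\Lambda = \Lambda$. Hence $\widehat H = \Lambda^\bullet\widehat\Lambda^\times$ and $\widehat H \cap A^\times = \Lambda^\bullet$. So $a\Lambda^\bullet \mapsto a\widehat H$ is an isomorphism between the ordered sets of principal right ideals, and these determine the sets of lengths.

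\smallskip
2. Choose a finite nonempty set $\Pi$ of primes outside of which Proposition \ref{2.2}.1 applies. Let $\mathcal P$ be the set of all matrix ring factors of all $\Lambda_p$ with $p \notin \Pi$. For $\mathfrak p \in \mathcal P$ and $x \in \widehat A^\times$, let $\mathsf v_{\mathfrak p}(x)$ be the valuation of the determinant of the component $x_{\mathfrak p}$. Let $x_\Pi$ be the part of $x$ at $\Pi$. Since $\kappa$ is trivial on $\widehat\Lambda^\times$, the Smith normal form gives classes $[\mathfrak p] \in C$ with
\[
\kappa(x) = \kappa(x_\Pi) + \sum_{\mathfrak p \in \mathcal P} \mathsf v_{\mathfrak p}(x)[\mathfrak p] \,.
\]
Put $C_0 = \{[\mathfrak p] \mid \mathfrak p \in \mathcal P\}$ and
\[
H' = \Big\{ \big(y,(m_c)_c\big) \in \prod_{p \in \Pi}\Lambda_p^\bullet \times \N_0^{C_0} \ \Big| \ \kappa(y) + \sum_{c \in C_0} m_c c = 0 \Big\} \,.
\]
Define $\theta \colon \widehat H \to H'$ by $y = x_\Pi$ and $m_c = \sum_{[\mathfrak p] = c}\mathsf v_{\mathfrak p}(x)$. Then $\theta$ is surjective and $\theta^{-1}(H'^\times) = \widehat H^\times$. Again by the Smith normal form, every decomposition $\mathsf v_{\mathfrak p}(x) = m + m'$ in $\N_0$ comes from a decomposition of $x_{\mathfrak p}$ into two integral matrices. Thus $\theta$ is a transfer homomorphism.

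Now fix $p_0 \in \Pi$, let $R = \prod_{p \in \Pi}\Lambda_p \times \Z_{p_0}^{C_0}$, and let $H$ consist of the non-zero-divisors $\big(y,(x_c)_c\big) \in R$ with $\kappa(y) + \sum_c \mathsf v_{p_0}(x_c)c = 0$. This monoid has the required form, and taking valuations of the $x_c$ is a transfer homomorphism $H \to H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
1. For $\Z_p$-orders this is Proposition \ref{4.2} with trivial $\kappa$. For $\Z$-orders we use Lemma \ref{4.3} in addition.

\smallskip
2. Let $\mathcal L(\Lambda)$ consist of the nonempty fibres of a set $\mathcal S$ which is a Boolean combination of $M-1$ linear inequalities and of congruences modulo $d$. For fixed $\lambda$, the inequalities divide the $m$-axis into at most $M$ intervals on which their truth values are constant. On each of these intervals, the condition $(\lambda,m) \in \mathcal S$ depends only on $m$ modulo $d$.

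\smallskip
3. By Statement 1 and Proposition \ref{2.1}.1, the set
\[
E = \{(k,l) \in \N_0^2 \mid \{k,l\} \subset L \text{ for some } L \in \mathcal L(\Lambda)\}
\]
is semilinear. It is symmetric, and it is a monoid since $\mathsf L(a) + \mathsf L(b) \subset \mathsf L(ab)$. Write $E \setminus \{(0,0)\} \subset \N^2$ as a finite union of linear sets with nonzero periods. Among their base points and periods, all of which lie in $\N_0^2$, let $v = (k,l)$ have the largest slope $l/k \in \Q \cup \{\infty\}$. No element of $E$ has a larger slope. Moreover, $b + \N_0v \subset E$ for some $b \in E$ (if $v$ is a base point, take $b = 0$). So $\rho$ equals the slope of $v$.

\smallskip
4. Let $v', b'$ arise from $v,b$ by interchanging the coordinates. Since $\rho > 1$, the vectors $v$ and $v'$ are linearly independent. As $(1,1) \in E$, the group generated by $E$ is $E^* = \{(k,l) \in \Z^2 \mid k \equiv l \bmod \delta\}$. The image of the monoid $E$ in the finite group $E^*/(\Z v + \Z v')$ is a subgroup, and hence the whole group. Let $E_0 \subset E$ be a finite set of representatives. Then
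\[
E_0 + b + b' + \N_0v + \N_0v' \subset E \,.
\]
So there is an $n \in \N$ such that $E$ contains every $(k,l) = \alpha v + \alpha'v' \in E^*$ with rational $\alpha,\alpha' \ge n$. If $\rho$ is finite, then $\alpha$ and $\alpha'$ are fixed positive multiples of $l - k/\rho$ and $k\rho - l$. If $\rho$ is infinite, then they are fixed positive multiples of $l$ and $k$. This gives the first inclusion, and the second one holds by definition.

\smallskip
5. An arithmetical multiprogression with difference $d$ is determined by its two endpoints and its residues modulo $d$. By Statement 2, the number in question is at most $\big(2^d(N+1)^2 + 1\big)^M$.
\end{proof}

\section{Sets of lengths of an order in a matrix algebra} \label{5}

For orders in number fields and for hereditary Hermite orders, one AAMP is enough to describe a set of lengths. We show that this does not carry over to Hermite orders in general, and that no absolute bound on the number of pieces is possible.

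\begin{theorem} \label{5.1}
Let $\pi = \sqrt[6]{2}$, $\mathcal O = \Z[\pi]$, and
\[
\Lambda = \mat{\Z + \pi^6\mathcal O}{\pi^6\mathcal O}{\mathcal O}{\Z + \pi^2\mathcal O} \subset M_2\big(\Q(\pi)\big) \,.
\]
\begin{enumerate}
\item The order $\Lambda$ is Hermite. For every $N \ge 6$ there is an $L_N \in \mathcal L(\Lambda)$ with $2 \in L_N$, $|L_N| \ge 2$, and $\min(L_N \setminus \{2\}) \ge (N+5)/11$. Hence the Structure Theorem for Sets of Lengths fails for $\Lambda$.

\item For all $n, M \in \N$, the Hermite order $\Lambda^n$ has a set of lengths which is not a union of $n$ {\rm AAMP}s with difference and bound at most $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The order $\Lambda$ and its direct powers are Hermite by Proposition \ref{2.2}.3. Let $F = \Q_2(\pi)$, with valuation $\mathsf v$ and valuation ring $\mathcal O_2 = \Z_2[\pi]$, where $\mathsf v(\pi) = 1$. Put $R = \Lambda_2$. We proceed in three steps.

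\smallskip
\noindent
{\bf Step 1.} $\mathcal L(R) \subset \mathcal L(\Lambda)$.

On $\GL_2(F)$ the map $\kappa$ factors through the determinant, and $F^\times$ is generated by $\pi$, $1+\pi$, and $1 + \pi^2\mathcal O_2$. If $\varepsilon \in 1 + \pi^2\mathcal O_2$, then $\diag(1,\varepsilon) \in R^\times$. If $\varepsilon \in \{\pi, 1+\pi\}$, then $\diag(1,\varepsilon)$ is a global element which is a unit at all odd primes, because $\pi^6 = 2$ and $1+\pi$ divides $\pi^6 - 1 = 1$. Hence $\kappa$ is trivial on $\GL_2(F)$, and $R^\bullet \subset \widehat H$. All divisors in $\widehat H$ of an element of $R^\bullet$ are units at the odd primes. So the claim follows from Lemma \ref{4.3}.1.

\smallskip
\noindent
{\bf Step 2.} Some observations on $R^\bullet$.

Write $x = \big(\begin{smallmatrix}\alpha_x & \beta_x \\ \gamma_x & \delta_x\end{smallmatrix}\big)$ for $x \in R^\bullet$. Then $\mathsf v(\beta_x) \ge 6$, the value $\mathsf v(\alpha_x)$ is $0$ or at least $6$, and $\mathsf v(\delta_x)$ is $0$ or at least $2$. The element $x$ is a unit if and only if $\alpha_x$ and $\delta_x$ are units, and otherwise $\mathsf v(\det x) \ge 2$. The map $x \mapsto \delta_x$ is multiplicative modulo $\pi^6$. Call $x$ {\it ordinary} if $\delta_x$ is a unit. Row and column operations show that an ordinary nonunit lies in $R^\times\diag(\tau,1)R^\times$ for some $\tau \in \pi^6\mathcal O_2$. We need two assertions.

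\begin{enumerate}
\item[{\bf A1.}\,] If $\mathsf v(\gamma_x) < \mathsf v(\delta_x) \le 5$ and $\mathsf v(\beta_x) < 6 + \mathsf v(\delta_x)$, then no ordinary nonunit is a left or right factor of $x$.

\item[{\bf A2.}\,] Let $x$ be an atom. If $x$ is ordinary, or $\mathsf v(\beta_x) = 6$, or $\mathsf v(\gamma_x) = 0$, then $\mathsf v(\det x) \le 11$.
\end{enumerate}

\noindent
{\it Proof of} {\bf A1}. Let $w$ be an ordinary nonunit, so that $\mathsf v(\alpha_w) \ge 6$. If $x = wy$ or $x = yw$, then $\mathsf v(\delta_y) = \mathsf v(\delta_x)$. In the first case, $\beta_x = \alpha_w\beta_y + \beta_w\delta_y$ has valuation at least $6 + \mathsf v(\delta_x)$. In the second case, $\gamma_x = \gamma_y\alpha_w + \delta_y\gamma_w$ has valuation at least $\mathsf v(\delta_x)$. Both are excluded.

\smallskip
\noindent
{\it Proof of} {\bf A2}. Assume that $\mathsf v(\det x) \ge 12$. If $\delta_x$ or $\alpha_x$ is a unit, then, up to units, $x$ equals $\diag(\tau,1)$ or $\diag(1,\tau)$ with $\mathsf v(\tau) \ge 12$. These elements are reducible, so $\mathsf v(\alpha_x) \ge 6$ and $\mathsf v(\delta_x) \ge 2$. If $\mathsf v(\beta_x) = 6$, then
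\[
x\mat{1}{0}{-\alpha_x/\beta_x}{1} = \mat{0}{\beta_x}{-\det x/(\pi^6\beta_x)}{\delta_x}\mat{\pi^6}{0}{0}{1} \,,
\]
and if $\mathsf v(\gamma_x) = 0$, then
\[
\mat{1}{-\alpha_x/\gamma_x}{0}{1}x = \mat{\pi^6}{0}{0}{1}\mat{0}{-\det x/(\pi^6\gamma_x)}{\gamma_x}{\delta_x} \,.
\]
In both cases a unit multiple of $x$ is a product of two nonunits of $R^\bullet$, a contradiction.

\smallskip
\noindent
{\bf Step 3.} The sets $L_N$.

Let $L_N = \mathsf L(a)$, where
\begin{align*}
a = \mat{\pi^6+\pi^N}{\pi^9}{\pi^2}{\pi^5}
&= \mat{\pi^6+\pi^N}{\pi^7}{\pi^2}{\pi^3}\mat{1}{0}{0}{\pi^2} \\
&= \mat{1}{\pi^6}{0}{\pi^2}\mat{\pi^N}{0}{0}{1}\mat{1}{0}{1}{\pi^3} \,.
\end{align*}
Consider the product in the first line. Its second factor is an atom because of its determinant. If its first factor were a product $yz$ of nonunits, then $\mathsf v(\delta_y) + \mathsf v(\delta_z) = 3$. So $y$ or $z$ would be ordinary, contrary to {\bf A1}. Thus $2 \in L_N$, and the second line shows that $\max L_N \ge 3$.

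Let $a = u_1 \cdots u_m$ with atoms $u_i$ and $m \ge 3$. By {\bf A1}, $u_1$ and $u_m$ are not ordinary. Since $\sum_i \mathsf v(\delta_{u_i}) = 5$, the atoms $u_2, \ldots, u_{m-1}$ are ordinary, and so is their product. Therefore $a = x\diag(\tau,1)y$ with $x \in u_1R^\times$, $y \in R^\times u_m$, $\mathsf v(\tau) \ge 6$, and $\{\mathsf v(\delta_x), \mathsf v(\delta_y)\} = \{2,3\}$. The off-diagonal entries of $a$ are
\[
\pi^2 = \gamma_x\tau\alpha_y + \delta_x\gamma_y \qquad \text{and} \qquad \pi^9 = \alpha_x\tau\beta_y + \beta_x\delta_y \,.
\]
The first equation gives $\mathsf v(\delta_x) = 2$ and $\mathsf v(\gamma_y) = 0$. Then $\mathsf v(\delta_y) = 3$, and the second equation gives $\mathsf v(\beta_x) = 6$. By {\bf A2}, we have $\mathsf v(\det u_i) \le 11$ for all $i$. As $\det a = \pi^{N+5}$, it follows that $m \ge (N+5)/11$.

\smallskip
2. The sumset $L = L_{N_1} + \ldots + L_{N_n}$ is a set of lengths of $\Lambda^n$. If $L'$ is a finite nonempty set and $N$ is large, then $L' + L_N$ begins with $2 + L'$, followed by a gap larger than $M$. So we can choose $N_1, \ldots, N_n$ such that $L$ has at least $n$ gaps larger than $M$. Suppose that $L$ is a union of AAMPs with difference and bound at most $M$. Then $\min L$ and each of the $n$ elements which follow these gaps is the minimum of one of the AAMPs. Hence there are at least $n+1$ of them.
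\end{proof}

The proof of Lemma \ref{3.5} uses compactness, and we have no explicit bounds for the constants in Theorem \ref{4.1}. We also do not know which orders behave like the one in Theorem \ref{5.1}.

\begin{problem} \label{5.2}
Characterize the Hermite orders for which the Structure Theorem for Sets of Lengths holds in its classical form. Does it hold for all Hermite integral group rings?
\end{problem}

\end{document}
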